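\documentclass[11pt, reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KL}{KL}

\title{Spanning copies of a given digraph in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n$-vertex oriented graph $H$ of bounded degree, the maximum number of copies of $H$ in an $n$-vertex tournament is $n^{O(1)}\, n!\,\tau(H)$, where $\tau(H)$ is the maximum density of $H$ in large tournaments. The polynomial factor cannot be removed.
\end{abstract}

\maketitle

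We show that maximizing the number of spanning copies of a bounded-degree digraph in a tournament is, up to a polynomial factor, the same problem as maximizing its density in very large tournaments.
In particular, Szele's random construction is optimal up to a polynomial factor for every bounded-degree digraph whose density is maximized by random tournaments.
For the directed Hamilton path this is a theorem of Alon~\cite{A90}.

Let $H$ be an oriented graph with $k$ vertices and $e(H)$ edges.
Copies are labeled, and degrees count both in-edges and out-edges.
For $n\ge k$, let $N(H,n)$ be the largest number of copies of $H$ in an $n$-vertex tournament, and write $(n)_k=n(n-1)\cdots(n-k+1)$.
By averaging, $N(H,n)/(n)_k$ is nonincreasing in $n$.
Its limit $\tau(H)$ is the \emph{maximum density} of $H$.
Uniform random tournaments give $\tau(H)\ge 2^{-e(H)}$, and $H$ is \emph{negative} (or \emph{tournament anti-Sidorenko}) if equality holds.

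\begin{theorem}\label{thm:main}
Let $H$ be an oriented graph with $k$ vertices and maximum degree at most $\Delta$, and let $C=8(\Delta+1)2^\Delta$. Then, for every $n\ge k$,
\[
(n)_k\,\tau(H)\le N(H,n)\le \paren{\frac{n+1}{n+1-k}}^{C}(n)_k\,\tau(H).
\]
\end{theorem}

The lower bound holds by definition.
For fixed $\Delta$, the two bounds differ by a factor of $1+o(1)$ when $k=o(n)$, by a constant factor when $k/n$ is bounded away from $1$, and by a polynomial factor when $k=n$.
The form of this factor is best possible, and the exponent must depend on $\Delta$.

\begin{theorem}\label{thm:sharp}
For every $A$ there are integers $\Delta$ and $r$, and a sequence of oriented graphs $H$ of maximum degree at most $\Delta$ whose orders $k$ are multiples of $r$ tending to infinity, such that
\[
N(H,n)\ge (1-o(1))\paren{\frac{n+1}{n+1-k}}^{A}(n)_k\,\tau(H)
\]
uniformly over all multiples $n\ge k$ of $r$.
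\end{theorem}

The proof of Theorem~\ref{thm:main} for $k=n$ runs as follows.
Add to the tournament a \emph{wildcard} vertex of weight $\omega$, joined to every vertex by half an edge in each direction.
Then release the $n$ original vertices one at a time, in random order.
A released vertex may be used any number of times, and the others must be used exactly once.
If $Z_i(\omega)$ is the expected total weight of the homomorphisms from $H$ that are allowed after $i$ steps, then for a suitable $c=c(\Delta)$,
\begin{align*}
\#\{\text{copies of }H\}=Z_0(c)
&\le e^{-1}Z_1\paren{c+\tfrac c1}
&&\text{\footnotesize $\mb P(\mathrm{Poisson}=1)\le e^{-1}$}\\
&\le e^{-2}Z_2\paren{c+\tfrac c1+\tfrac c2}\\
&\;\;\vdots\\
&\le e^{-n}Z_n(\omega)
&&\text{\footnotesize $\omega=O(c\log n)$}\\
&\le e^{-n}(n+\omega)^n\,\tau(H)
&&\text{\footnotesize no constraints remain}\\
&\le e^{\omega}\,n!\,\tau(H).
\end{align*}
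At each step, the increase in the weight of the wildcard pays for the error in the Poisson approximation.
The details are below.
Theorem~\ref{thm:sharp} is proved in the appendix.

We first review earlier work.
Szele~\cite{Sze43} observed that some $n$-vertex tournament has at least $n!/2^{n-1}$ Hamilton paths.
Alon~\cite{A90} showed that this is optimal up to a factor of $O(n^{3/2})$.
After improvements to the upper bound~\cite{FK05} and the lower bound~\cite{AAR01,Wor}, Divoux and Wang~\cite{DW} recently showed that the true factor is $\cosh 1/\cos 1+o(1)$, both for Hamilton paths and for Hamilton cycles.
These results are more precise than Theorem~\ref{thm:main}.
However, their upper bounds pass through permanents, and so they depend on the fact that each vertex of $H$ has at most one out-neighbor and one in-neighbor.
Theorem~\ref{thm:sharp} shows that a constant factor does not suffice in general.
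Yuster~\cite{Yus17} studied $N(H,n)$ for other spanning $H$, and improved the lower bound $n!/2^{e(H)}$ by a constant factor for a class that includes all bounded-degree Eulerian orientations.
We know of no earlier upper bound for general bounded-degree $H$ that is tight even up to a factor of $e^{o(n)}$.

The maximum density has its own literature, and Theorem~\ref{thm:main} transfers its results to spanning digraphs.
Sah, Sawhney, and Zhao~\cite{SSZ} proved that directed paths are negative, so we recover Alon's theorem with a larger exponent.
Other negative digraphs include the impartial forests~\cite{ZZ}, directed cycles of length not divisible by $4$~\cite{GKLV23}, many orientations of paths and trees~\cite{CCN,CL,FHMZ,HMNTW}, and disjoint unions of any of these.
For each such $H$ with $n$ vertices and bounded degree, we obtain
\[
N(H,n)=n^{O(1)}\,n!/2^{e(H)}.
\]
If $H$ consists of disjoint copies of a fixed $\ell$-vertex oriented graph $F$, then $N(H,n)=n^{O(1)}\,n!\,\tau(F)^{n/\ell}$.
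By the work of Grzesik, Kr\'al', Lov\'asz, and Volec~\cite{GKLV23} and of Fang and Huang~\cite{FH}, this is explicit whenever $F$ is a directed cycle.
We do not address the problem of computing $\tau(H)$.
We also do not know whether a constant factor suffices for all bounded-degree forests, or whether the exponent $C$ must be exponential in $\Delta$.

Theorem~\ref{thm:main} follows from a general comparison between injective maps and arbitrary maps, which takes the place of Br\'egman's permanent bound~\cite{Bre73} in Alon's argument.
The closest earlier result that we know is due to Barvinok and Samorodnitsky~\cite{BS11}.
They estimated weighted counts of perfect matchings in complete hypergraphs up to a polynomial factor, for positive weights with bounded ratios, and noted a Poisson interpretation.
For related counts of spanning trees and factors, see~\cite{BBKW,JS,Lee}.
Treating one host vertex at a time at a price of $1/e$ is reminiscent of Gurvits's proof of the van der Waerden bound~\cite{Gur08}, and the random order is reminiscent of Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad97}.

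\medskip

To state the comparison, let $\Gamma$ be a graph on a set $V$ of $k\ge1$ vertices, let $X$ be a set of $n\ge k$ colors, and let $*$ be one more color.
A \emph{coloring} is any map $\phi\colon V\to X\cup\{*\}$.
We write $\phi^{v\to y}$ for the result of recoloring $v$ with $y$.
A function on colorings is \emph{$\Gamma$-local} if it is a product of nonnegative functions, each depending only on the colors in one clique of $\Gamma$.

\begin{theorem}\label{thm:compare}
Let $\Gamma$ have maximum degree at most $\Delta$, let $M>0$, and let $w$ be a $\Gamma$-local function such that
\begin{equation}\label{eq:dom}
w(\phi)\le M\,w(\phi^{v\to *})\qquad\text{for all $\phi$ and $v$.}
\end{equation}
Put $c=e(\Delta+1)M$, $L=\sum_{i=n-k+1}^n 1/i$, and $\omega=c(1+L)$. Then
\[
\sum_{\substack{\phi\colon V\to X\\ \textnormal{injective}}}w(\phi)
\le \frac{(n)_k}{n^k}\sum_{\phi\colon V\to X\cup\{*\}}w(\phi)\,\omega^{\abs{\phi^{-1}(*)}}.
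\]
\end{theorem}

For example, let $\Gamma$ and $G$ be any two $n$-vertex graphs, and take $M=1$.
Then the number of copies of $\Gamma$ in $G$ is at most $n!/n^n$ times the number of homomorphisms from $\Gamma$ to $G^+$, where $G^+$ is $G$ together with $\lceil\omega\rceil=O((\Delta+1)\log n)$ looped vertices adjacent to everything.

We need two lemmas.
The first is the Poisson approximation.
Its proof integrates a lower bound on the occupancy of the hard-core model, as in~\cite{DJPR18}.

\begin{lemma}\label{lem:poisson}
In a graph of maximum degree at most $\Delta$, give each vertex $v$ a weight $a_v\ge0$, and put $p_v=a_v/(1+a_v)$. Then, for $0<\lambda\le1$,
\[
\sum_{S\textnormal{ independent}}\paren{\lambda^2+(1-\lambda)\abs S}\prod_{v\in S}a_v
\ge e^{\lambda}\sum_v a_v\paren{1-(\Delta+1)p_v}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\sum_v a_v(1-(\Delta+1)p_v)$. There is nothing to prove unless $\Lambda>0$.
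Let $I(z)=\sum_S z^{\abs S}\prod_{v\in S}a_v$, summed over independent sets, and let $I_v(z)$ be the same sum for the graph with the closed neighborhood $N[v]$ deleted.
Then $I'(z)=\sum_v a_vI_v(z)$.
For $0\le z\le 1$ we have $I(z)\le I_v(z)\prod_{u\in N[v]}(1+a_u)$, so
\[
\frac{I'(z)}{I(z)}\ge\sum_v a_v\prod_{u\in N[v]}(1-p_u)\ge\sum_v a_v\Bigl(1-\sum_{u\in N[v]}p_u\Bigr)\ge\Lambda.
\]
The last step uses $a_up_v+a_vp_u\le a_up_u+a_vp_v$ for each edge $uv$.
Hence $I(1)\ge e^\Lambda\ge e^\lambda(1+\Lambda-\lambda)$ and $I'(1)\ge\Lambda I(1)$. The left side of the desired inequality is
\[
\lambda^2I(1)+(1-\lambda)I'(1)
\ge e^\lambda\paren{\lambda^2+(1-\lambda)\Lambda}(1+\Lambda-\lambda)
=e^\lambda\paren{\Lambda+(1-\lambda)(\Lambda-\lambda)^2}
\ge e^\lambda\Lambda.\qedhere
\]
\end{proof}

The second lemma releases one color.
We work in the setting of Theorem~\ref{thm:compare}, but treat $\omega$ as a variable.
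For $T\subseteq X$, let $\Phi_T$ be the set of colorings that use each color of $X\setminus T$ exactly once, and define
\[
Z_T(\omega)\coloneqq\sum_{\phi\in\Phi_T}w(\phi)\,\omega^{\abs{\phi^{-1}(*)}}.
\]

\begin{lemma}\label{lem:release}
Let $1\le j\le k$, $i=n-k+j$, and $\lambda=j/i$. If $\abs T=i$ and $\omega\ge c$, then
\[
\frac1i\sum_{x\in T}Z_{T\setminus\{x\}}(\omega)\le\lambda e^{-\lambda}\,Z_T\paren{\omega+\frac ci}.
\]
\end{lemma}

\begin{proof}
Write $\mu(\phi)=w(\phi)\omega^{\abs{\phi^{-1}(*)}}$ and $T^*=T\cup\{*\}$.
Sums over colorings in this proof range over members of $\Phi_T$ with $\mu>0$.
Call a vertex \emph{free} if its color lies in $T^*$.
Every coloring in $\Phi_T$ has exactly $j$ free vertices, and recoloring them within $T^*$ gives another member of $\Phi_T$.
For a free vertex $v$ of $\phi$, put
\[
\pi_v(\phi)=\frac{\mu(\phi)}{\sum_{y\in T^*}\mu(\phi^{v\to y})}.
\]

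Fix $x\in T$. For a coloring $\psi$ that does not use $x$, and a free vertex $v$ of $\psi$, put
\[
a_v(\psi)=\frac{\mu(\psi^{v\to x})}{\sum_{y\in T^*\setminus\{x\}}\mu(\psi^{v\to y})}.
\]
The denominator is at least $\mu(\psi)>0$.
Let $S$ be an independent set of $\Gamma$.
Fix a coloring of $V\setminus S$ that avoids $x$ and uses each color of $X\setminus T$ exactly once.
Let $\phi$ be its extension that colors all of $S$ with $x$, and let $\psi$ range over its extensions that color $S$ from $T^*\setminus\{x\}$. We claim that
\begin{equation}\label{eq:switch}
\mu(\phi)=\sum_\psi\mu(\psi)\prod_{v\in S}a_v(\psi).
\end{equation}
If no such $\psi$ has positive weight, then $\mu(\phi)=0$ by~\eqref{eq:dom}.
Otherwise, since each clique meets $S$ at most once, the extension with colors $(y_v)_{v\in S}$ has weight $K\prod_{v\in S}m_v(y_v)$ for some constant $K$ and functions $m_v$.
Then $a_v(\psi)=m_v(x)/\sum_{y\in T^*\setminus\{x\}}m_v(y)$, and both sides of~\eqref{eq:switch} equal $K\prod_{v\in S} m_v(x)$.
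Note also that when $S=\{v\}$, we have $a_v(\psi)/(1+a_v(\psi))=\pi_v(\phi)$.

For each $\psi$ that does not use $x$, apply Lemma~\ref{lem:poisson} to the subgraph of $\Gamma$ induced by its free vertices, with weights $a_v(\psi)$.
Multiply by $\mu(\psi)$, sum over $\psi$, and use~\eqref{eq:switch} on both sides.
On the left we obtain only colorings $\phi$ for which $\phi^{-1}(x)$ is independent, and we may add the others. So
\begin{equation}\label{eq:onecolor}
\sum_\phi\mu(\phi)\paren{\lambda^2+(1-\lambda)\abs{\phi^{-1}(x)}}
\ge e^\lambda\sum_v\ \sum_{\phi:\,\phi^{-1}(x)=\{v\}}\mu(\phi)\paren{1-(\Delta+1)\pi_v(\phi)}.
\end{equation}
The colorings on the right have total weight $Z_{T\setminus\{x\}}(\omega)$.

Now sum~\eqref{eq:onecolor} over $x\in T$.
Since $\sum_{x\in T}\abs{\phi^{-1}(x)}=j-\abs{\phi^{-1}(*)}$ and $i\lambda^2+(1-\lambda)j=j$, the left sides add up to $jZ_T(\omega)-(1-\lambda)\omega Z_T'(\omega)$.
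For the error terms on the right, we have
\[
\sum_v\ \sum_{\phi:\,\phi(v)\in T}\mu(\phi)\pi_v(\phi)
\le\frac M\omega\sum_v\ \sum_{\phi:\,\phi(v)=*}\mu(\phi)=MZ_T'(\omega).
\]
Indeed, once $v$ and the colors of all other vertices are fixed, the numbers $\pi_v(\phi)$ sum to at most $1$, and $\mu(\phi)\le(M/\omega)\mu(\phi^{v\to*})$ by~\eqref{eq:dom}.
Therefore
\begin{align*}
e^\lambda\sum_{x\in T}Z_{T\setminus\{x\}}(\omega)
&\le jZ_T(\omega)+\paren{e^\lambda(\Delta+1)M-(1-\lambda)\omega}Z_T'(\omega)\\
&\le jZ_T(\omega)+c\lambda Z_T'(\omega)
\qquad\text{\small [as $e^\lambda(\Delta+1)M\le c\le\omega$]}\\
&= j\paren{Z_T(\omega)+\frac ci\,Z_T'(\omega)}\\
&\le jZ_T\paren{\omega+\frac ci},
\end{align*}
where the last step holds because the polynomial $Z_T$ has nonnegative coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $s=n-k$.
For $s\le i\le n$, put $\omega_i=c\paren{1+\sum_{\ell=s+1}^i1/\ell}$, and let $A_i$ be the average of $Z_T(\omega_i)$ over all $i$-element sets $T\subseteq X$.
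The sum over injective maps equals $\binom nkA_s$, and the sum over all colorings equals $A_n$.
Averaging Lemma~\ref{lem:release} over $T$ gives
\[
A_{s+j-1}\le\lambda_je^{-\lambda_j}A_{s+j},\qquad\text{where }\lambda_j=\frac j{s+j}.
\]
We have $\prod_{j=1}^k\lambda_j=1/\binom nk$ and $\sum_{j=1}^k\lambda_j=k-sL$. So $\binom nkA_s\le e^{-k+sL}A_n$.
Finally, reading $s\log(n/s)$ as $0$ when $s=0$,
\[
-k+sL\le-k+s\log\frac ns=\int_s^n\log\frac tn\,dt\le\sum_{i=s+1}^n\log\frac in=\log\frac{(n)_k}{n^k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be a finite probability space, and let $f\colon Y^2\to[0,1]$ satisfy $f(x,y)+f(y,x)\le1$ for all $x,y$.
If the $\xi_v$ are independent samples from $Y$, then
\begin{equation}\label{eq:weighted}
\mb E\prod_{uv\in E(H)}f(\xi_u,\xi_v)\le\tau(H).
\end{equation}
To see this, sample $\xi_1,\dots,\xi_m$ from $Y$, and orient the pairs of $[m]$ independently so that each edge $p\to q$ is present with probability at least $f(\xi_p,\xi_q)$.
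The expected number of copies of $H$ is at least $(m)_k$ times the left side of~\eqref{eq:weighted}. Now let $m\to\infty$.

Let $G$ be a tournament on a set $X$ of $n$ vertices.
For $x,y\in X\cup\{*\}$, put $f(x,y)=1/2$ if $*\in\{x,y\}$, and otherwise let $f(x,y)$ be the indicator of the edge $x\to y$.
The function
\[
w(\phi)=\prod_{uv\in E(H)}f(\phi(u),\phi(v))
\]
is local with respect to the underlying graph of $H$, and it satisfies~\eqref{eq:dom} with $M=2^\Delta$.
Apply Theorem~\ref{thm:compare}, and then~\eqref{eq:weighted} with mass $\omega/(n+\omega)$ on $*$ and mass $1/(n+\omega)$ on each vertex of $G$.
The number of copies of $H$ in $G$ is at most
\[
\frac{(n)_k}{n^k}(n+\omega)^k\,\tau(H)\le e^{\omega k/n}(n)_k\,\tau(H).
\]
As $k/n\le\min\{1,L\}$, we have $\omega k/n\le2cL$.
As $1/i\le\log_2(1+1/i)$, we have $L\le\log_2\frac{n+1}{n+1-k}$.
The theorem follows, since $2c/\log2\le8(\Delta+1)2^\Delta$.
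\end{proof}

The same argument determines the exponential order without any bound on the maximum degree.

\begin{theorem}[Unbounded degrees]\label{thm:sparse}
Every oriented graph $H$ on $n\ge2$ vertices satisfies
\[
N(H,n)=n!\,\tau(H)\exp\paren{O\paren{\frac{e(H)}{\log n}+\sqrt n\log^2n}}.
\]
\end{theorem}

In particular, $N(H,n)=e^{o(n)}\,n!/2^{e(H)}$ for every negative $n$-vertex $H$ with $o(n\log n)$ edges.

\begin{proof}
Let $\Delta=\lfloor\frac12\log_2n\rfloor$, and let $B$ be the set of vertices of $H$ of degree greater than $\Delta$.
Then $b\coloneqq\abs B\le4e(H)/\log_2n$.
If $b=n$, then~\eqref{eq:weighted} gives $N(H,n)\le n^n\tau(H)\le e^b\,n!\,\tau(H)$, which suffices.

Otherwise, take $G$ and $w$ as in the previous proof, and fix an injective map from $B$ to $G$.
Apply Theorem~\ref{thm:compare} to the underlying graph of $H-B$, with the $n-b$ unused vertices of $G$ as colors.
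Condition~\eqref{eq:dom} still holds with $M=2^\Delta\le\sqrt n$, so $\omega=O(\sqrt n\log^2n)$.
Sum over the maps on $B$, enlarge the sum to all maps from $V(H)$ to $V(G)\cup\{*\}$, and use~\eqref{eq:weighted}. This gives
\[
N(H,n)\le\frac{(n-b)!}{(n-b)^{n-b}}(n+\omega)^n\,\tau(H)\le e^{b+\omega}\,n!\,\tau(H),
\]
because consecutive terms of the sequence $i^i/i!$ have ratio at most $e$.
\end{proof}

\appendix
\section{The polynomial factor is necessary}

We prove Theorem~\ref{thm:sharp}.
The idea is to construct $H$ whose density is asymptotically maximized by a blow-up of a fixed tournament, with the number of vertices of $H$ in each part prescribed.
A host with exactly equal parts then beats a random sample from the blow-up, whose part sizes fluctuate.

A \emph{module} of a tournament is a set $I$ of vertices such that every other vertex either beats all of $I$ or loses to all of $I$.
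Fix a tournament $R$ on $[r]$, with $r\ge3$, that has no module of size between $2$ and $r-1$.
Such an $R$ exists for all large $r$, as a random tournament has $\sum_{a=2}^{r-1}\binom ra2^{-(a-1)(r-a)}=o(1)$ such modules on average.
Let $R(s)$ be the oriented graph obtained by replacing each vertex of $R$ with an independent set of size $s$.

For a tournament $G$, let $\nu$ be the uniform probability measure on $V(G)$, and let $t(F,G)$ be the probability that a uniform random map $V(F)\to V(G)$ is a homomorphism.
For distinct $i,j\in[r]$, call a pair $(x,y)$ of vertices of $G$ \emph{$(i,j)$-wrong} unless $i\mapsto x$, $j\mapsto y$ sends the edge of $R$ between $i$ and $j$ to an edge of $G$.
Given nonempty sets $X_1,\dots,X_r\subseteq V(G)$, let $b_{ij}(x)$ be the fraction of $y\in X_j$ for which $(x,y)$ is $(i,j)$-wrong, and put $b_i=\max_{j\ne i}b_{ij}$.
If $i\ne i'$, then some third vertex $j$ beats exactly one of them, so
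\begin{equation}\label{eq:separate}
b_i(x)+b_{i'}(x)\ge1\qquad\text{for all $x$.}
\end{equation}

We start with a stability lemma.
Its proof is by entropy, using the standard device of conditioning to remove correlations (see, e.g., \cite{RT12}).

\begin{lemma}\label{lem:stability}
For every $\eps>0$ there is an $s$ such that every tournament $G$ with $t(R(s),G)\ge r^{-rs}$ has a vertex partition $X_0,X_1,\dots,X_r$ with the following properties for all distinct $i,j\in[r]$.
\begin{enumerate}
\item[(a)] $\nu(X_0)\le\eps$ and $\abs{\nu(X_i)-1/r}\le\eps$.
\item[(b)] At most an $\eps$-fraction of the pairs in $X_i\times X_j$ are $(i,j)$-wrong.
\item[(c)] $b_i\le1/3$ on $X_i$, and $b_i\ge1/5$ on $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $o(1)$ tends to zero as $s\to\infty$, uniformly in $G$.
We write $\mb H$ for entropy and $\KL$ for relative entropy.
View a uniform random homomorphism $R(s)\to G$ as an exchangeable sequence $Y_1,\dots,Y_s$ of $r$-tuples, and put
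\[
D_\ell=r\log\abs{V(G)}-\mb H(Y_\ell\mid Y_1,\dots,Y_{\ell-1}).
\]
The $D_\ell$ are nonnegative and nondecreasing, and their sum is $-\log t(R(s),G)\le sr\log r$.
So $D_\ell\le r\log r+o(1)$ for all $\ell\le\sqrt s+1$, and some $\ell\le\sqrt s$ has $D_{\ell+1}-D_\ell=o(1)$.
This difference is the mutual information of $Y_\ell$ and $Y_{\ell+1}$ given $Y_1,\dots,Y_{\ell-1}$.

Given $Y_1,\dots,Y_{\ell-1}$, let $\mu_i$ be the law of the $i$th coordinate of $Y_\ell$, which is also that of $Y_{\ell+1}$.
Subadditivity gives $\mb E\sum_i\KL(\mu_i\|\nu)\le D_\ell$.
The $i$th coordinate of $Y_\ell$ and the $j$th coordinate of $Y_{\ell+1}$ never form an $(i,j)$-wrong pair.
So, by Pinsker's inequality, the expected $\mu_i\times\mu_j$-measure of the $(i,j)$-wrong pairs is $o(1)$.
By Markov's inequality, we can fix $Y_1,\dots,Y_{\ell-1}$ so that all these measures are $o(1)$ and
\[
\sum_i\KL(\mu_i\|\nu)\le r\log r+o(1).
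\]

At least one of $(x,y)$ and $(y,x)$ is always $(i,j)$-wrong, so the measure $\min\{\mu_i,\mu_j\}$ has mass $o(1)$.
Partition $V(G)$ into $\Omega_1,\dots,\Omega_r$ according to which $\mu_i$ is largest.
Then $\mu_i(\Omega_i)=1-o(1)$.
With $\kappa_i=\KL\paren{\mu_i(\cdot\mid\Omega_i)\,\|\,\nu(\cdot\mid\Omega_i)}$, the chain rule gives
\[
\KL(\mu_i\|\nu)\ge(1-o(1))\paren{\log\frac1{\nu(\Omega_i)}+\kappa_i}-o(1).
\]
Summing over $i$ and using the strict concavity of the logarithm, we get $\nu(\Omega_i)=1/r+o(1)$ and $\kappa_i=o(1)$.
By Pinsker's inequality again, an $o(1)$-fraction of the pairs in $\Omega_i\times\Omega_j$ are $(i,j)$-wrong.

Define $b_i'$ like $b_i$, but using the sets $\Omega_j$.
Let $X_i=\{x:b_i'(x)\le1/4\}$, and let $X_0$ consist of the remaining vertices.
The $X_i$ are disjoint by~\eqref{eq:separate}, and $\nu(\Omega_i\setminus X_i)=o(1)$ by Markov's inequality.
Hence $\nu(X_i\mathbin{\triangle}\Omega_i)=o(1)$, and $b_i-b_i'=o(1)$ uniformly.
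Properties (a)--(c) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $r$ so large that $(r-1)/(2\log(r+1))\ge A$.
Choose $d$, $1/\delta$, $1/\eta$, and $1/\eps$ in this order, each large in terms of $r$ and the earlier ones, and take $s$ from Lemma~\ref{lem:stability}.
Let $m$ be a large multiple of $s$, and let $k=rm$.
From now on, $o(1)$ refers to $m\to\infty$.

Let $V_1,\dots,V_r$ be disjoint \emph{classes} of size $m$, and write $i(v)$ for the index of the class containing $v$.
Take three $r$-partite graphs on these classes, with degrees bounded independently of $m$:
\begin{itemize}
\item $\Gamma_1$ consists of $d$ disjoint perfect matchings between each two classes, and every set of $a\le\delta k$ vertices spans at most $2a$ of its edges;
\item $\Gamma_2$ has a matching of size at least $\eta m/2$ between any two sets of at least $\eta m$ vertices that lie in two different classes;
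\item $\Gamma_3$ consists of $m/s$ disjoint complete $r$-partite graphs with parts of size $s$.
\end{itemize}
Unions of independent random perfect matchings provide $\Gamma_1$ and $\Gamma_2$.
For $\Gamma_1$, the matchings are disjoint with probability bounded away from zero, and the expected number of sets that are too dense is at most $\sum_{a\le\delta k}\binom ka\binom{rda}{2a+1}(2a/m)^{2a+1}=o(1)$.
For $\Gamma_2$, use $d'$ matchings between each two classes.
The expected number of pairs of sets of size at least $\eta m/2$, in different classes and with no edge between them, is at most $r^24^m(1-\eta/2)^{d'\eta m/2}$.
This is $o(1)$ for large $d'$, and then the required matchings can be chosen greedily.

Let $H$ be $\Gamma_1\cup\Gamma_2\cup\Gamma_3$, with the edges between $V_i$ and $V_j$ directed as in $R$.
We claim that, uniformly over all tournaments $G$,
\begin{equation}\label{eq:claim}
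t(H,G)\le(\abs{\Aut R}+o(1))\,r^{-k}.
\end{equation}
The claim implies the same bound on $\tau(H)$, and hence the theorem.
Indeed, if $n=rq\ge k$, then an $n$-vertex tournament containing $R(q)$ has at least $\abs{\Aut R}\,((q)_m)^r$ copies of $H$, and
\[
\frac{r^k((q)_m)^r}{(n)_k}=\prod_{i=q-m+1}^q\ \prod_{\ell=0}^{r-1}\frac{ri}{ri-\ell}
\ge\prod_{i=q-m+1}^q e^{(r-1)/(2i)}
\ge\prod_{i=q-m+1}^q\paren{\frac{ri+1}{r(i-1)+1}}^A.
\]
Here we used $\frac{ri+1}{r(i-1)+1}\le(r+1)^{1/i}$.
The last product telescopes to $\paren{\frac{n+1}{n+1-k}}^A$.

It remains to prove~\eqref{eq:claim}.
Because of $\Gamma_3$, we have $t(H,G)\le t(R(s),G)^{m/s}$.
So either $t(H,G)\le r^{-k}$ and we are done, or $G$ has a partition as in Lemma~\ref{lem:stability}.
Let $\phi\colon V(H)\to V(G)$ be a uniform random map.
Its \emph{pattern} records which part $X_a$ contains each $\phi(v)$.
Let $S_i$ be the set of $a\in\{0,\dots,r\}$ such that at least $\eta m$ vertices of $V_i$ are sent to $X_a$.
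Each $S_i$ is nonempty.

Consider a pattern in which some $S_i$ contains $0$, or in which there are $a\in S_i$ and $a'\in S_j$ with $i\to j$ and $a'\to a$ in $R$.
By (a) in the first case, and by (b) and the choice of $\Gamma_2$ in the second, $\phi$ is a homomorphism with this pattern with probability at most $\eps^{\eta m/2}$.
These patterns contribute at most $(r+1)^k\eps^{\eta m/2}=o(r^{-k})$ to $t(H,G)$.

For any other pattern, choose $g(i)\in S_i$ for each $i$.
If $i\to j$, then $g(i)=g(j)$ or $g(i)\to g(j)$.
So the fibers of $g$ are modules, and $g$ is either constant or an automorphism of $R$.
As $r\ge3$, two such maps cannot differ in exactly one value.
Thus $S_i=\{g(i)\}$ for all $i$, and the \emph{defect set}
\[
D=\{v:\phi(v)\notin X_{g(i(v))}\}
\]
has at most $r\eta k$ vertices.

Suppose that $g$ is constant.
Then some set of exactly $k-\lfloor r\eta k\rfloor$ vertices is mapped into a single part.
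This set contains at least $m/2$ disjoint edges of $H$.
Given that the set is mapped into that part, these edges are preserved independently, each with probability at most $1/2$.
So these patterns contribute at most
\[
r\binom k{\lfloor r\eta k\rfloor}\paren{\frac1r+\eps}^{(1-r\eta)k}2^{-m/2}=o(r^{-k}).
\]

Finally, we show by a Peierls argument that each automorphism $g$ contributes at most $r^{-k}$.
After relabeling the parts, $g$ is the identity. Put
\[
\beta=\nu(X_0),\qquad\gamma=\sum_{i=1}^r\int_{X_i}b_i\,d\nu,\qquad\theta=(4/5)^{(d-8)/2},
\]
and note that $\beta+\gamma\le1$.
By (c) and~\eqref{eq:separate}, we have $1-b_i\le4/5$ on $X_0$, and $1-b_i\le b_{i'}\le1/3$ on $X_{i'}$ for $i'\notin\{0,i\}$. Hence
\begin{equation}\label{eq:defect}
\int_{V(G)\setminus X_i}(1-b_i)^{(d-6)/2}\,d\nu\le\theta(\beta+\gamma).
\end{equation}

Fix $D$, and let $D^+$ consist of $D$ and its neighbors in $\Gamma_1$.
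Then $\abs{D^+}\le r^2d\eta k\le\delta k\le m/2$.
By Hall's theorem and the sparsity of $\Gamma_1$, we can let each edge of $\Gamma_1[D^+]$ be \emph{owned} by one of its endpoints, so that each vertex owns at most two edges.
Call $v\in D$ \emph{good} if at most four of its edges are owned by other vertices of $D$.
A component $U$ of $\Gamma_1[D]$ has at most $2\abs U$ edges, so at least half of its vertices are good.
A good vertex has, to each other class, at least $d-6$ edges that are owned by vertices outside $D$.

Condition on the restriction of $\phi$ to $D$.
For $u\in(D^+\setminus D)\cap V_j$, the probability that $\phi(u)$ lies in $X_j$ and that the edges of $H$ between $u$ and $D$ are preserved is at most
\[
\nu(X_j)\prod_{v\in D:\ u\text{ owns }uv}\paren{1-b_{i(v)j}(\phi(v))}^{1/2},
\]
because the product has at most two factors.
When we multiply over $u$, each good vertex $v$ receives a factor of at most $(1-b_{i(v)}(\phi(v)))^{(d-6)/2}$.
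Next, by the definition of $\gamma$, there are $i\ne j$ such that at least a $(\gamma/r)$-fraction of $X_i\times X_j$ is $(i,j)$-wrong.
At least $m/2$ disjoint edges between $V_i$ and $V_j$ avoid $D^+$, and preserving them costs a further factor of at most $(1-\gamma/r)^{m/2}\le e^{-\gamma k/(2r^2)}$.
Also, by (a) and the AM--GM inequality,
\[
\prod_{u\notin D}\nu(X_{i(u)})\le(2r)^{\abs D}\paren{\frac{1-\beta}r}^k.
\]
Now integrate over the restriction of $\phi$ to $D$, using~\eqref{eq:defect} at each good vertex.
The probability that $\phi$ is a homomorphism with defect set $D$ is at most
\[
r^{-k}e^{-(\beta+\gamma)k/(2r^2)}\prod_{U}\paren{(\beta+\gamma)\bigl(2r\sqrt\theta\bigr)^{\abs U}},
\]
where $U$ ranges over the components of $\Gamma_1[D]$.
The graph $\Gamma_1$ has at most $k(erd)^\ell$ connected sets of size $\ell$.
So the sum of the last product over all $D$ is at most
\[
\exp\paren{(\beta+\gamma)k\sum_{\ell\ge1}\bigl(2er^2d\sqrt\theta\bigr)^\ell}\le e^{(\beta+\gamma)k/(2r^2)},
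\]
as $d$ is large in terms of $r$.
Thus $g$ contributes at most $r^{-k}$, which proves~\eqref{eq:claim}.
\end{proof}

\end{document}
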